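\documentclass{amsart}
\calclayout
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{The number of delta-matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find an asymptotic formula for the number of delta-matroids on $n$ elements, proving a strong form of a conjecture of Funk, Mayhew, and Noble, and we describe a typical delta-matroid. We deduce that the proportion of delta-matroids which have an enveloping matroid is asymptotic to $\sqrt{e}/n$. We also show that there are $2^{(1+o(1))2^n/n}$ even delta-matroids.
\end{abstract}

\maketitle

\section{Introduction}

Write $[n,\overline n]$ for the set consisting of $1,\dotsc,n$ and their conjugates $\overline 1,\dotsc,\overline n$. A subset is \emph{admissible} if it includes no pair $\{i,\overline i\}$. The admissible sets of size $n$ are the vertices of a cube $Q_n$. For $X\in Q_n$ and $J\subset[n]$, let $X^J$ be obtained from $X$ by interchanging $j$ and $\overline j$ for all $j\in J$. We abbreviate $X^{\{i\}}$, $X^{\{i,j\}},\dotsc$ to $X^i$, $X^{ij},\dotsc$, so the neighbors of $X$ are $X^1,\dotsc,X^n$.

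\begin{definition}\label{def:delta}
A \emph{delta-matroid} $D$ on $[n,\overline n]$ is given by a non-empty set of vertices of $Q_n$, called \emph{feasible}, with the following property: if $B$ and $B^J$ are feasible and $i\in J$, then $B^{\{i,j\}}$ is feasible for some $j\in J$, possibly equal to $i$. It is \emph{even} if any two feasible sets are at even distance.
\end{definition}

This notion is due to Bouchet \cite{Bou87}. Delta-matroids and even delta-matroids are the analogues of matroids in Coxeter types $B$ and $D$; see \cite[Chapter 4]{BGW}. Larson \cite{Lar25} studied them through the rank function
$$g_D(S)=\max_{B\text{ feasible}}\big(|S\cap B|-|\overline S\cap B|\big),$$
defined on admissible sets $S$. Here we use the rank function to determine how many delta-matroids there are and what most of them look like.

For matroids, these questions have a long history. The bounds in \cite{Knu74,GS80,BPvdP15} locate the logarithm of the number of matroids on $[n]$ within a factor of $2+o(1)$, and it is conjectured that almost all matroids are paving \cite{MNWW11}. Let $d_n$ be the number of delta-matroids on $[n,\overline n]$, and let $e_n$ be the number of even ones. With logarithms taken in base $2$, Funk, Mayhew, and Noble \cite{FMN18} proved that
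$$(1-o(1))\,n\,2^{2^{n-1}}\le d_n\le 2^{1.3\cdot 2^{n-1}}\qquad\text{and}\qquad \frac{2^{n-1}}{n}\le\log e_n\le O\Big(\frac{2^n\log^2n}{n}\Big)$$
for large $n$. They conjectured that $\log d_n=(1+o(1))2^{n-1}$. We determine the asymptotics of $d_n$ itself.

\begin{theorem}\label{thm:count}
We have
$$d_n=\big(1+O(2^{-n/2})\big)\cdot 2\,(n+\sqrt e)\,e^{(n+1)/2}\,2^{2^{n-1}}.$$
\end{theorem}

At $n=6$ the main term is about $2.18\cdot 10^{12}$, and the value computed in \cite{FMN18} is about $2.75\cdot10^{12}$. The two summands in $n+\sqrt e$ come from two different kinds of delta-matroids.

\begin{definition}\label{def:template}
A \emph{template} is a set $G=\{X\in Q_n:|X\cap E|\equiv\varepsilon \pmod 2\}$, where $\varepsilon\in\{0,1\}$ and $E\subset[n]$ has size $n$ or $n-1$. It is a \emph{parity template} if $|E|=n$ and a \emph{matching template} if $|E|=n-1$. A set $Z\subset Q_n$ is \emph{close} to $G$ if $Z\setminus G$ consists of at most $n^2$ vertices, at pairwise distance at least $7$. A delta-matroid is \emph{modeled on} $G$ if its set of infeasible vertices is close to $G$.
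\end{definition}

The two parity templates span no edges, and each of the $2n$ matching templates induces a perfect matching. The lower bound on $d_n$ in \cite{FMN18} comes from subsets of matching templates.

\begin{theorem}\label{thm:typical}
All but an $O(2^{-n/2})$ fraction of the delta-matroids on $[n,\overline n]$ are modeled on exactly one template. The number of delta-matroids modeled on a given template is
$$\big(1+O(2^{-n/2})\big)\,e^{(|E|+2)/2}\,2^{2^{n-1}}.$$
For large $n$, each of them has the property that every admissible set of size $n-2$ is independent, that is, contained in a feasible set.
\end{theorem}

The last statement is a delta-matroid version of the paving conjecture. It follows from \cite{FMN18} that $n-2$ cannot be replaced by $n-1$.

Our next result concerns the relation between delta-matroids and matroids on $[n,\overline n]$. For $Y\subset[n,\overline n]$, let $\operatorname{env}(Y)\in\mathbb R^n$ have $i$th coordinate $|Y\cap\{i\}|-|Y\cap\{\overline i\}|$. A matroid $M$ on $[n,\overline n]$ is an \emph{enveloping matroid} for $D$ if
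$$\operatorname{Conv}\{\operatorname{env}(Y):Y\text{ a basis of }M\}=\operatorname{Conv}\{\operatorname{env}(B):B\text{ feasible in }D\}.$$
It is a \emph{sheltering matroid} for $D$ if its admissible independent sets are exactly the independent sets of $D$. These notions come from \cite{EFLS24} and \cite{Bou97}, respectively, and enveloping matroids are sheltering by \cite[Proposition 3.12]{Lar25}. The log-concavity theorems \cite[Theorem B]{EFLS24} and \cite[Theorem 1.6]{Lar25} assume that $D$ has an enveloping matroid. An example of Duchamp \cite[Section 4]{Bou97} shows that this hypothesis can fail. We find how often it holds.

\begin{theorem}\label{thm:envelope}
The proportion of delta-matroids on $[n,\overline n]$ which have an enveloping matroid is
$$\frac{\sqrt e}{n+\sqrt e}+O(2^{-n/2}).$$
The same formula holds for sheltering matroids.
\end{theorem}

In particular, almost no delta-matroid is sheltered by a matroid. Finally, we close the gap between the bounds on $\log e_n$. Neither of the bounds in \cite{FMN18} is sharp.

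\begin{theorem}\label{thm:even}
We have $\log e_n=(1+o(1))\,2^n/n$.
\end{theorem}

The prototype for Theorem~\ref{thm:count} is the theorem of Korshunov and Sapozhenko \cite{KS83} that $Q_n$ has $(2\sqrt e+o(1))2^{2^{n-1}}$ stable sets. From Sapozhenko's proof (see \cite{Gal19,JP20}) we take the idea of summing over linked sets of defects and covering them by a few neighborhoods. We also use the container algorithm of Kleitman and Winston \cite{KW82} and the local certificates of \cite{BPvdP15,FMN18}. The main additional difficulty is that $2n+2$ overlapping templates compete. We handle this with a stability theorem for induced subgraphs of maximum degree one (Proposition~\ref{prop:stability}). The matching templates, and a stability theorem for large induced matchings, also appear in Kahn and Park's count of maximal stable sets \cite{KP22}. For Theorem~\ref{thm:even}, we encode an even delta-matroid by the local minima of $g_D$ on $Q_n$.

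\section{Counting delta-matroids}\label{sec:all}

From now on, $n$ is sufficiently large and implied constants are absolute. We identify a face of $Q_n$ with its set of vertices, and a \emph{square} is a face of dimension $2$. For $A\subset Q_n$, let $N(A)$ be the set of vertices with a neighbor in $A$. We will use the edge-isoperimetric inequality \cite{Har76}:
\begin{equation}\label{eq:edges}
\text{any $v$ vertices of $Q_n$ span at most $\tfrac12 v\log v$ edges.}
\end{equation}

For a delta-matroid $D$ and $X\in Q_n$, set $\nu(X)=(n-g_D(X))/2$. This is the distance from $X$ to the nearest feasible set. Let
$$L(X)=\{i\in[n]:\nu(X^i)\ge\nu(X)\}\qquad\text{and}\qquad C(X)=\{X^J:J\subset L(X)\}.$$

\begin{lemma}\label{lem:local}
Let $X\in Q_n$ and $k=\nu(X)$.
\begin{enumerate}
\item The sets $J$ with $\nu(X^J)=k-|J|$ are the independent sets of a matroid $M_X$ of rank $k$ on $[n]$, whose set of loops is $L(X)$.
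\item We have $\nu\ge k$ on the face $C(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Proposition 2.8]{Lar25}, the largest sets of the form $X\cap B$, with $B$ feasible, are the bases of a matroid on $X$ with rank function $S\mapsto\max_B|S\cap B|$. Identify $X$ with $[n]$, and let $M_X$ be the dual of this matroid. Its bases are the $k$-sets $J$ for which $X^J$ is feasible, which gives (1). The elements of $L(X)$ are coloops of $M_X^*$, so their complement has rank $n-k-|L(X)|$ in $M_X^*$. Thus every feasible set differs from $X$ in at least $k$ coordinates outside $L(X)$, which gives (2).
\end{proof}

For $Z\subset Q_n$ and $X\in Z$, let $I(X)=\{i:X^i\in Z\}$. We call $X$ \emph{full} if $I(X)=[n]$.

\begin{definition}\label{def:tame}
A set $Z\subset Q_n$ is \emph{tame} if the following hold at every $X\in Z$.
\begin{enumerate}
\item If $X$ is not full, then $X^{ij}\in Z$ for all distinct $i,j\in I(X)$.
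\item If $X$ is full, then the collection of pairs $\{i,j\}$ with $X^{ij}\notin Z$ is either empty or the set of bases of a matroid.
\end{enumerate}
\end{definition}

By Lemma~\ref{lem:local}, the infeasible vertices of a delta-matroid form a tame set. This is the only property of delta-matroids needed for the upper bound in Theorem~\ref{thm:count}. Condition (1) can be restated as follows:
\begin{equation}\label{eq:nested}
\text{if $X,Y\in Z$ are adjacent and $X$ is not full, then $I(X)\subset I(Y)$.}
\end{equation}
For the lower bound we use a slight extension of a lemma of \cite{FMN18}.

\begin{lemma}\label{lem:construct}
Let $Z\subsetneq Q_n$. If every $X\in Z$ is full or has $|I(X)|\le1$, then $Q_n\setminus Z$ is the collection of feasible sets of a delta-matroid.
\end{lemma}

\begin{proof}
Let $B,B^J\notin Z$ and $i\in J$. We may assume that $|J|\ge3$ and $B^i\in Z$. As $B^i$ is not full, at most one of the vertices $B^{ij}$ with $j\in J\setminus i$ lies in $Z$.
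\end{proof}

\subsection{Sets of maximum degree one}

We show that a large set which induces a subgraph of maximum degree at most one is near a template. It is essential for our purposes that the exponent of $n$ below is less than $1$.

\begin{proposition}\label{prop:stability}
Suppose that each vertex of $S\subset Q_n$ has at most one neighbor in $S$, and write $|S|=2^{n-1}-t$. Let $W$ be the set of vertices outside $S$ with at least $n/10$ neighbors outside $S$. Then $t\ge0$, we have $|W|=O(t)$, and there is a template $G$ with $|S\,\Delta\,G|=O(n^{2/3}t)$.
\end{proposition}

We need the following robust form of Talagrand's isoperimetric inequality \cite{Tal93}. It is due to Khot, Minzer, and Safra \cite{KMS18}; see also \cite[Section 2.1]{BCS22}.

\begin{theorem}\label{thm:KMS}
Let $A\subset Q_m$. Assign each edge between $A$ and its complement to one of its endpoints, and let $h(x)$ be the number of edges assigned to $x$. Then
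$$\min(|A|,2^m-|A|)=O\Big(\sum_{x\in Q_m}\sqrt{h(x)}\Big).$$
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:stability}]
There are $2^{n-2}\binom n2$ squares, and each contains at most two vertices of $S$. The sum of $2-|S\cap\sigma|$ over all squares $\sigma$ is $t\binom n2$, so $t\ge0$. A vertex of $W$ lies in $\Omega(n^2)$ squares with $|S\cap\sigma|\le1$, so $|W|=O(t)$.

Call an edge \emph{monochromatic} if both or neither of its endpoints lie in $S$. A vertex outside $W$ is on fewer than $n/10$ monochromatic edges. Let $\mathcal M$ be the set of monochromatic edges disjoint from $W$. We claim that $\mathcal M$ is a matching. Suppose that $\{Y,Y^i\}$ and $\{Y,Y^{k}\}$ are distinct edges of $\mathcal M$. Then $Y\notin S$. There is some $j$ for which the edges in direction $j$ at $Y$, $Y^i$, and $Y^k$ are not monochromatic. Then $Y^j$, $Y^{ij}$, and $Y^{jk}$ all lie in $S$, a contradiction.

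The edges in direction $i$ are the vertices of an $(n-1)$-dimensional cube, in which the neighbors of $f$ are its translates $f^j$ for $j\ne i$. Let $\mathcal M_i$ be the set of edges of $\mathcal M$ in direction $i$. We will show that
\begin{equation}\label{eq:directions}
\sum_{i=1}^n\min(|\mathcal M_i|,2^{n-1}-|\mathcal M_i|)=O(n^{2/3}t).
\end{equation}
An \emph{exit} is a pair $(f,j)$ with $f\in\mathcal M_i$ for some $i\ne j$ and $f^j\notin\mathcal M$. The exits are thus the boundary edges of the sets $\mathcal M_i$. Let $\beta(f)$ be the number of exits with first entry $f$.

If $(f,j)$ is an exit, then $f^j$ meets $W$. Otherwise the two edges joining $f$ to $f^j$ avoid $W$, and they are not monochromatic because $\mathcal M$ is a matching; this forces $f^j\in\mathcal M$. Charge each exit $(f,j)$ to a vertex $w\in W\cap f^j$. The pair $(w,j)$ determines $f$, as $f$ is the edge of $\mathcal M$ containing $w^j$. Hence $\sum_f\beta(f)\le n|W|$.

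Set $\theta=n^{2/3}$ and fix $w\in W$. Let $(f_j,j)$, for $j\in J$, be the exits charged to $w$ with $\beta(f_j)\le\theta$, and let $i(j)$ be the direction of $f_j$. Suppose that $j,k\in J$ and $i(j)\ne i(k)$. The edges $f_j^k$ and $f_k^j$ both contain $w^{jk}$, so they are not both in $\mathcal M$. Therefore $(f_j,k)$ or $(f_k,j)$ is an exit. There are at most $\theta|J|$ such pairs $\{j,k\}$. If $J$ is non-empty, then some $j$ is in at most $2\theta$ of them, so $i(j)$ takes the same value for all but at most $2\theta$ elements of $J$.

Assign the exit $(f,j)$ to $f$ if $\beta(f)>\theta$, and to $f^j$ otherwise. Apply Theorem~\ref{thm:KMS} to each $\mathcal M_i$. By the subadditivity of the square root, the left side of \eqref{eq:directions} is at most a constant times
$$\sum_{\beta(f)>\theta}\sqrt{\beta(f)}+|W|(\sqrt n+2\theta)\le|W|\Big(\frac n{\sqrt\theta}+\sqrt n+2\theta\Big).$$
This proves \eqref{eq:directions}.

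Let $E=\{i:|\mathcal M_i|\le2^{n-2}\}$. As $|\mathcal M|\le2^{n-1}$, we have $|E|\ge n-1$. Let $G$ be one of the two templates defined by $E$. A boundary edge of $S\,\Delta\,G$ is monochromatic if and only if its direction lies in $E$. By \eqref{eq:directions}, all but $O(n^{2/3}t)$ of these boundary edges meet $W$. Assign those which meet $W$ to an endpoint in $W$, and the rest arbitrarily. By Theorem~\ref{thm:KMS}, either $S\,\Delta\,G$ or its complement has size $O(\sqrt n|W|+n^{2/3}t)$. In the second case, replace $G$ by its complement.
\end{proof}

\subsection{Containers for tame sets}

The following bound will be used twice, first with $V=Q_n\setminus G$ and then with much smaller sets $V$.

\begin{proposition}\label{prop:container}
Let $G$ be a template, let $V\subset Q_n\setminus G$, and let $a\ge0$. The number of tame sets $Z\subset G\cup V$ such that $|Z\setminus G'|\ge a$ for every template $G'$ is
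$$O\big(2^{\,2^{n-1}-an^{-0.67}+|V|n^{-0.9}}\big).$$
\end{proposition}

Set $b=n^{0.01}$. Given a tame set $Z$, call $X\in Z$ \emph{heavy} if $|I(X)|\ge b^3$, and set
$$\Gamma(X)=Z\cap\{X^J:J\subset I(X),\ |J|\le2\}.$$
We will describe part of $Z$ by \emph{records}. Each record is placed at a vertex $X\in Z$, has a \emph{length}, and \emph{certifies} that some vertices lie in $Z$. There are four types.
\begin{enumerate}
\item[(a)] If $X$ is full, a record of length $1$ certifying $X$ and its neighbors.
\item[(b)] If $X$ is heavy, a record of length $|I(X)|$ which specifies and certifies $\Gamma(X)$.
\item[(c)] If $X$ is heavy, a record of length $1$ certifying $X$.
\item[(d)] A record of length $\ell\ge1$ which lists and certifies $\ell-1$ neighbors of $X$.
\end{enumerate}
If $X$ is not full, then $I(X)$ determines $\Gamma(X)$. If $X$ is full, then there are at most $(n+1)^n$ possibilities for $\Gamma(X)$, since a matroid of rank $2$ is determined by its loops and parallel classes. So there are at most $4(n+1)^\ell$ possible records of length $\ell$ at a given vertex.

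\begin{lemma}\label{lem:heavy}
Every tame set $Z$ has a subset $K$ with the following properties.
\begin{enumerate}
\item $K$ is the set certified by a collection of records of types \textup{(a)}, \textup{(b)}, and \textup{(c)}, of total length at most $2|K|/b$.
\item $K$ contains all heavy vertices, and each vertex of $Z$ has fewer than $b^3$ neighbors in $Z\setminus K$.
\end{enumerate}
\end{lemma}

\begin{proof}
For as long as possible, add a record of type (a) or (b) for which the number of newly certified vertices is at least $b$ times its length. Let $K_0$ be the resulting certified set, and let $K_1$ be the set of heavy vertices outside $K_0$. We certify $K_1$ by records of type (c) and set $K=K_0\cup K_1$. A full vertex has fewer than $b$ neighbors outside $K_0$. By \eqref{eq:nested}, if $X$ is heavy and not full, then its neighbors in $Z$ are heavy. This proves (2), and it shows that
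\begin{equation}\label{eq:nbrs}
|Z\cap N(K_1)|\le|K_0|+(b+1)|K_1|.
\end{equation}

For (1), it suffices to show that $|K_1|\le|K_0|/b$. For $Y\in Z$, let $r(Y)$ be the number of neighbors of $Y$ in $K_1$, and set
$$m=\sum_{Y\in Z}r(Y)=\sum_{X\in K_1}|I(X)|\ge b^3|K_1|.$$
Let $X\in K_1$ and $i\in I(X)$. If $X^i$ is full, then $r(X^i)<b$. If not, then \eqref{eq:nested} shows that the neighbors of $X^i$ in $Z$ lie in $\Gamma(X)$. We have $|\Gamma(X)\setminus K_0|<b|I(X)|$, and a vertex other than $X$ has at most two neighbors in common with $X$. Hence $\sum_{i\in I(X)}r(X^i)\le4b|I(X)|$. Summing over $X$ gives $\sum_Yr(Y)^2\le4bm$. By the Cauchy--Schwarz inequality, $|Z\cap N(K_1)|\ge m/(4b)\ge b^2|K_1|/4$. Comparing with \eqref{eq:nbrs} gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:container}]
Fix an ordering of $Q_n$. Given $Z$, choose $K$ and its records as in Lemma~\ref{lem:heavy}, and start with $S=(G\cup V)\setminus K$. While some vertex of $S\cup K$ has at least $n/50$ neighbors in $S$, let $X$ be the first such vertex. If $X\notin Z$, delete $X$ from $S$. If $X\in Z$, make a record of type (d) listing the neighbors of $X$ in $Z\cap S$, and delete all neighbors of $X$ from $S$.

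From now on $S$ denotes the final set. Let $K'$ be the union of the lists, so that $Z\setminus S=K\cup K'$. The set of records determines $K$, $K'$, and $S$: we can rerun the procedure, because a selected vertex lies in $Z$ exactly when it carries a record of type (d).

First we bound the number of sets $Z$ which give the same records. Call a square \emph{crowded} if it has at least three vertices in $S$. Choose, depending only on $S$, a maximal family of crowded squares whose intersections with $S$ are disjoint, and let $\rho$ be its size. Deleting these squares from $S$ leaves a set $S'$ to which Proposition~\ref{prop:stability} applies. Write $|S'|=2^{n-1}-t$ and $\tau=t+\rho$. Then
\begin{equation}\label{eq:size1}
|S|\le2^{n-1}-t+4\rho.
\end{equation}
Each crowded square contains a vertex of $S\setminus S'$, together with a two-edge path in $S$ through that vertex. So there are at most $4\rho\cdot\frac32(n/50)^2$ crowded squares. Summing $|S\cap\sigma|$ over all squares $\sigma$ gives
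\begin{equation}\label{eq:size2}
|S|\le2^{n-1}+12\rho\,(n/50)^2\binom n2^{-1}\le2^{n-1}+0.01\rho.
\end{equation}

Given $Z\setminus S$, each crowded square $\sigma$ has an excluded value of $Z\cap S\cap\sigma$. To see this, let $X^i,X,X^j\in S\cap\sigma$, and recall that no vertex of $S$ is full. If $X^{ij}\in Z\setminus S$, then tameness excludes $Z\cap\sigma=\{X,X^i,X^{ij}\}$. Otherwise it excludes $Z\cap\sigma=\{X^i,X,X^j\}$. The number of possibilities for $Z$ is therefore at most
\begin{equation}\label{eq:fiber}
2^{|S|}(15/16)^\rho\le2^{|S|-0.09\rho}\le2^{\,2^{n-1}-\tau/100},
\end{equation}
where we have averaged \eqref{eq:size1} and \eqref{eq:size2} with weights $0.01$ and $0.99$.

Next we bound the number of sets of records with a given $\tau$. Each vertex of $K$ lies outside $S'$ and has fewer than $n/50$ neighbors in $S'$, so $|K|=O(t)$ by Proposition~\ref{prop:stability}. The procedure deletes at most $|V|+t$ vertices, so it makes at most $50(|V|+t)/n$ records of type (d). Each has length at most $b^3+1$. Hence $|K'|$ and the total length of all records are at most some
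$$\Lambda=O(\tau n^{-0.01}+|V|n^{-0.97}).$$
Each record is at a vertex of $G\cup V$ with at least two neighbors in $G\cup V$. Such a vertex lies in $V\cup N(V)$. The sum of $n^{-5\ell}$ over all possible records, where $\ell$ is the length, is thus at most $|V|/n^2$. It follows that the number of sets of records of total length at most $\Lambda$ is at most
\begin{equation}\label{eq:records}
n^{5\Lambda}\prod_{\text{records}}(1+n^{-5\ell})\le n^{5\Lambda}e^{|V|/n^2}\le2^{\,\tau/200+|V|n^{-0.95}}.
\end{equation}

Finally, let $G'$ be the template which Proposition~\ref{prop:stability} provides for $S'$. Then
$$a\le|Z\setminus G'|\le|S'\setminus G'|+4\rho+|K|+|K'|=O(n^{2/3}\tau+|V|n^{-0.97}),$$
so $\tau\ge200an^{-0.67}-|V|/n$. Multiplying \eqref{eq:fiber} by \eqref{eq:records} and summing over these $\tau$ gives the result.
\end{proof}

\subsection{Defects}

Set $a_0=n^{-0.2}2^n$. Taking $V=Q_n\setminus G$ in Proposition~\ref{prop:container}, we get that
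\begin{equation}\label{eq:global}
|\{Z\text{ tame}:|Z\setminus G|>a_0\text{ for all templates }G\}|\le2^{\,2^{n-1}-2^n/n}.
\end{equation}
Two distinct templates share at most $2^{n-2}$ vertices, so
\begin{equation}\label{eq:two}
|\{Z\subset Q_n:|Z\setminus G|\le a_0\text{ for at least two templates }G\}|\le2^{\,2^{n-2}+o(2^n)}.
\end{equation}
It remains to count the tame sets near one template. Fix a template $G$, defined by $E\subset[n]$, and set $\lambda=(|E|+2)/2$.

\begin{proposition}\label{prop:near}
The number of tame sets $Z$ with $|Z\setminus G|\le a_0$ and the number of tame sets which are close to $G$ are both $(1+O(2^{-n/2}))\,e^\lambda\,2^{2^{n-1}}$.
\end{proposition}

Let $R$ be a uniformly random subset of $G$. For $A\subset Q_n\setminus G$, let $w(A)$ be the probability that $A\cup R$ is tame. So there are $w(A)2^{2^{n-1}}$ tame sets $Z$ with $Z\setminus G=A$.

A set is \emph{$r$-linked} if it becomes connected when vertices at distance at most $r$ are joined. For fixed $r$, counting spanning trees shows that $Q_n$ has at most $2^nn^{O(a)}$ such sets of size at most $a$.

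The tameness of $A\cup R$ at a vertex $X$ depends only on the vertices within distance $2$ of $X$, and it is automatic unless $X\in A\cup N(A)$. Let $A_1,\dotsc,A_m$ be the maximal $6$-linked subsets of $A$. Then $A\cup R$ is tame if and only if each $A_l\cup R$ is tame. The latter event depends only on the part of $R$ within distance $3$ of $A_l$, so
\begin{equation}\label{eq:product}
w(A)=w(A_1)\dotsm w(A_m).
\end{equation}

\begin{lemma}\label{lem:single}
For $X\notin G$, we have $w(\{X\})=\lambda/2^{n-1}$. If $Z$ is tame and close to $G$, then each connected component of $Z$ is a vertex, an edge, or a \emph{star} $\{X\}\cup N(\{X\})$ with $X\notin G$.
\end{lemma}

\begin{proof}
If $X$ has two neighbors $X^j,X^k\in R$, then $X^{jk}\notin\{X\}\cup R$, so tameness forces $X$ to be full. For a parity template, it follows that $\{X\}\cup R$ is tame exactly when $X$ has $0$, $1$, or $n$ neighbors in $R$. This has probability $(n+2)2^{-n}$.

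Suppose that $E=[n]\setminus i$. Then $X^i\notin G$, so $X$ is not full. If $X^j\in R$, then tameness at $X^j$ requires that $X^{ij}\notin R$. So $\{X\}\cup R$ is tame exactly when $X$ has no neighbor in $R$, or has a unique neighbor $X^j\in R$ and $X^{ij}\notin R$. This has probability $2^{-(n-1)}(1+\frac{n-1}{2})=(n+1)2^{-n}$.

The last statement follows by applying these descriptions to each vertex of $Z\setminus G$.
\end{proof}

\begin{lemma}\label{lem:linked}
The sum of $w(A)$ over the $6$-linked sets $A\subset Q_n\setminus G$ with $2\le|A|\le a_0$ is at most $2^{-n+o(n)}$.
\end{lemma}

\begin{proof}
Write $a=|A|$ and $g=|G\cap N(A)|$. Each vertex of $A$ has at least $n-1$ neighbors in $G$, so $g\ge2n-4$.

First consider the sets with $g\ge n^{0.1}a$. Suppose that $Z=A\cup R$ is tame. Let $A'$ be the set of full vertices in $A$, and let $U=(R\cap N(A))\setminus N(A')$. For $X\in Z$, let $\delta(X)=|I(X)\cap E|$, which is the degree of $X$ in the bipartite graph between $A$ and $R$. If $X\in A$ is adjacent to $Y\in U$, then $\delta(X)\le\delta(Y)$ by \eqref{eq:nested}. Summing over such pairs,
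$$|U|=\sum_{X,Y}\frac1{\delta(Y)}\le\sum_{X,Y}\frac1{\delta(X)}\le a.$$
The pair $(A',U)$ determines $R\cap N(A)$, and it can be chosen in at most $(2en)^a$ ways. So $w(A)\le(2en)^a2^{-g}$. These sets contribute at most
$$\sum_{g\ge2n-4}2^n\,n^{O(gn^{-0.1})}\,2^{-g}\le2^{-n+o(n)}.$$

Now consider the sets with $g<n^{0.1}a$. Applying \eqref{eq:edges} to $A\cup(G\cap N(A))$ shows that $a\ge n^2$. Choose each vertex of $G\cap N(A)$ independently with probability $(\ln n)/(n-1)$. Then add a neighbor in $G$ of each vertex of $A$ which has no chosen neighbor. The expected size of the result is at most $g(\ln n)/(n-1)+a/n$. So there is $P\subset G\cap N(A)$ with $A\subset N(P)$ and $|P|\le an^{-0.89}$. As $P$ is $8$-linked, there are at most $2^{n+an^{-0.88}}$ possibilities for it.

Fix $a$ and $P$, and let $V=N(P)\setminus G$, so $|V|\le an^{0.11}$. We need to count the tame sets $Z\subset G\cup V$ with $|Z\setminus G|=a$. Those with $|Z\setminus G'|<a$ for another template $G'$ are counted, for all $a$ and $P$ at once, by \eqref{eq:two}. Proposition~\ref{prop:container} applies to the rest. The contribution of this case is therefore at most
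$$2^{-2^{n-2}+o(2^n)}+\sum_{a\ge n^2}O\big(2^{\,n+an^{-0.88}-an^{-0.67}+an^{-0.79}}\big)\le2^{-n}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:near}]
By \eqref{eq:product} and Lemmas~\ref{lem:single} and~\ref{lem:linked},
$$\sum_{|A|\le a_0}w(A)\le\exp\big(\lambda+2^{-n+o(n)}\big).$$
For $k\le n^2$, at least $(2^{n-1}-n^9)^k/k!$ subsets of $Q_n\setminus G$ of size $k$ have pairwise distances at least $7$. So the sum of $w(A)$ over the sets $A$ which are close to $G$ is at least
$$\big(1-n^{11}2^{-n+1}\big)\sum_{k\le n^2}\frac{\lambda^k}{k!}=\big(1-O(2^{-n/2})\big)e^\lambda.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:count} and~\ref{thm:typical}]
By Lemmas~\ref{lem:construct} and~\ref{lem:single}, each tame set which is close to a template is the set of infeasible vertices of a delta-matroid. Such a set contains no square, which means that all admissible sets of size $n-2$ are independent. Proposition~\ref{prop:near} now gives the number of delta-matroids modeled on each template. Together with \eqref{eq:global} and \eqref{eq:two}, it also shows that all but an $O(2^{-n/2})$ fraction of the tame sets are close to exactly one template. This proves Theorem~\ref{thm:typical}. Summing over the templates gives
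$$d_n=\big(1+O(2^{-n/2})\big)\big(2n\,e^{(n+1)/2}+2\,e^{(n+2)/2}\big)2^{2^{n-1}}.\qedhere$$
\end{proof}

\subsection{Enveloping matroids}

We now show that the type of the template almost always decides whether there is an enveloping matroid.

\begin{proposition}\label{prop:envelope}
A delta-matroid modeled on a parity template has an enveloping matroid.
\end{proposition}

\begin{proof}
Let $G$ be the template, let $Z$ be the set of infeasible vertices, and let $A=Z\setminus G$. The components of $Z$ are described by Lemma~\ref{lem:single}, and each component with more than one vertex contains a vertex of $A$. For each component $\kappa$, define a family $\mathcal N_\kappa$ of $n$-element subsets $Y\subset[n,\overline n]$ as follows.
\begin{enumerate}
\item If $\kappa=\{X\}$, then $\mathcal N_\kappa=\{X\}$.
\item If $\kappa=\{X,X^i\}$, then $\mathcal N_\kappa$ consists of the $Y$ with $X\cap X^i\subset Y$ or $Y\subset X\cup X^i$.
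\item If $\kappa$ is the star with center $X$, then $\mathcal N_\kappa$ consists of the $Y$ with $|X\cap Y|\ge n-1$.
\end{enumerate}
The admissible members of $\mathcal N_\kappa$ are the vertices of $\kappa$. The $n$-sets outside $\mathcal N_\kappa$ are the bases of a matroid $M_\kappa$, as they are defined by upper bounds on $|Y\cap H|$ for a chain of sets $H$.

We claim that $|Y\cap Y'|\le n-2$ whenever $Y\in\mathcal N_\kappa$, $Y'\in\mathcal N_{\kappa'}$, and $\kappa\ne\kappa'$. If neither component is a single vertex, then $Y$ and $Y'$ each share at least $n-1$ elements with a vertex of $A$, and these two vertices are at distance at least $7$. So suppose that $\kappa'=\{Y'\}$. Then $Y'$ is at distance at least $2$ from $\kappa$, which settles case (1). In case (2), we get $|Y'\cap X\cap X^i|\le n-3$ and $|Y'\cap(X\cup X^i)|\le n-2$. In case (3), we get $|Y'\cap X|\le n-3$. The claim follows.

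Let $\mathcal B$ be the family of $n$-sets which lie in no $\mathcal N_\kappa$. Its admissible members are the feasible sets. Let $B,B'\in\mathcal B$ and $x\in B\setminus B'$. By the claim, at most one $\mathcal N_\kappa$ contains a set $(B\setminus x)\cup y$ with $y\in B'\setminus B$. Basis exchange in that $M_\kappa$ shows that one of these sets lies in $\mathcal B$. Hence $\mathcal B$ is the set of bases of a matroid.

Let $Y\in\mathcal B$ be non-admissible. There are $k\ge1$ indices $i$ with $i,\overline i\in Y$, and $k$ indices $j$ with $j,\overline j\notin Y$. If we identify $Q_n$ with $\{\pm1\}^n$ using $\operatorname{env}$, then $\operatorname{env}(Y)$ is the center of a face $C$ of dimension $2k$. It suffices to find two feasible vertices which are antipodal in $C$. Note that the antipodal map of $C$ preserves $C\setminus G$.

If $k\ge2$, then fewer than half of the vertices of $C\setminus G$ lie in $A$, because the vertices of $A$ are at pairwise distance at least $7$. So some antipodal pair in $C\setminus G$ is feasible. If $k=1$, we may assume that $C$ contains some $X\in A$. With $i$ and $j$ as above, we have $X\cap X^j\subset Y\subset X\cup X^i$. As $Y\in\mathcal B$, the component of $X$ is not a star, $\{X,X^i\}$, or $\{X,X^j\}$. So $X^i$ and $X^j$ are feasible.
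\end{proof}

\begin{lemma}\label{lem:obstruction}
Suppose that $X$ and $X^{1234}$ are feasible in $D$, and that $X^{234}$ and the vertices $X^j,X^{1j}$ for $j\in\{2,3,4\}$ are infeasible. Then $D$ has no sheltering matroid.
\end{lemma}

\begin{proof}
After relabeling, $X=[n]$. Suppose that $M$ is a sheltering matroid, and let $Y=\{2,\dotsc,n\}$. For $j\in\{2,3,4\}$, the set $Y\setminus j$ is independent and $(Y\setminus j)\cup\overline j$ is dependent. Hence the closure of $Y$ in $M$ contains $Y'=\{\overline2,\overline3,\overline4,5,\dotsc,n\}$. As $Y'$ is independent and $Y'\cup1$ is dependent, the closure of $Y$ contains $1$. This contradicts the independence of $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:envelope}]
By Theorem~\ref{thm:typical} and Proposition~\ref{prop:envelope}, it is enough to show that at most $2^{2^{n-1}-\Omega(2^n)}$ delta-matroids modeled on a given matching template $G$ have a sheltering matroid. We may assume that $E=[n]\setminus1$. Let $Z$ be the set of infeasible vertices. There are $2^{O(n^3)}$ choices for $Z\setminus G$. Partition $Q_n$ into $2^{n-4}$ faces in the directions $1,2,3,4$. All but at most $n^2$ of them avoid $Z\setminus G$. In each of those, Lemma~\ref{lem:obstruction}, applied to a vertex $X\notin G$, excludes one of the $2^8$ possible intersections of the face with $Z\cap G$. So there are at most $2^{2^{n-1}}(255/256)^{2^{n-4}-n^2}$ choices for $Z\cap G$.
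\end{proof}

\section{Counting even delta-matroids}\label{sec:even}

We compare even delta-matroids with subsets of $Q_n$ in which few triples have a common neighbor.

\begin{definition}\label{def:packing}
A \emph{claw} is a set of three vertices with a common neighbor. A set $A\subset Q_n$ is an \emph{approximate double packing} if
\begin{enumerate}
\item $|A|\le3\cdot2^n(\log n)/n$,
\item each vertex of $A$ is in fewer than $n^{0.1}$ claws contained in $A$, and
\item at most $n^{0.8}2^n$ walks of length $3$ in $Q_n$ have both ends in $A$.
\end{enumerate}
\end{definition}

Condition (2) implies that every vertex of $Q_n$ has at most $n^{0.06}$ neighbors in $A$.

\begin{proposition}\label{prop:encode}
An even delta-matroid on $[n,\overline n]$ can be encoded by an approximate double packing together with $o(2^n/n)$ further bits.
\end{proposition}

\begin{proposition}\label{prop:packings}
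There are at most $2^{(1+o(1))2^n/n}$ approximate double packings.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
The upper bound follows from the two propositions. For the lower bound we use the theorem of Kabatyanskii and Panchenko \cite{KP88} that, as $m\to\infty$ through all integers, there are binary codes of length $m$, minimum distance $3$, and size $(1-o(1))2^m/m$. Taking $m=n-1$ and adding a parity bit gives a subset $H$ of a parity template $G$, of size $(1-o(1))2^{n-1}/n$, with pairwise distances at least $4$. The set $H'=H\cup\{X^{12}:X\in H\}$ has size $2|H|$, and each vertex has at most two neighbors in $H'$.

For any $Z\subset H'$, the set $G\setminus Z$ satisfies Definition~\ref{def:delta}. Indeed, let $B,B^J\in G\setminus Z$ and $i\in J$. We may assume that $|J|\ge4$, and at most two of the vertices $B^{ij}$ with $j\in J\setminus i$ lie in $Z$. So $e_n\ge2^{|H'|}$.
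\end{proof}

In both of the remaining proofs, we use that a subset of $Q_n$ of size at most $2^nn^{-1.005}$ can be specified with $o(2^n/n)$ bits.

\subsection{Peaks}

Let $D$ be an even delta-matroid, so that $\nu$ changes by exactly $1$ along each edge. A \emph{peak} is a vertex $T$ such that $\nu(T)\ge2$ and $\nu(T^i)=\nu(T)-1$ for all $i$. If $T$ is a peak, then $M_T$ has no loops, and $L(T^i)$ is the parallel class of $i$ in $M_T$.

Let $\mathcal C=\{C(X):X\in Q_n\}$. For $C\in\mathcal C$, let $F(C)$ be the set of vertices at which $\nu|_C$ attains its minimum. By Lemma~\ref{lem:local}, $X\in F(C(X))$. If $Y\in F(C(X))$, then $L(X)\subset L(Y)$. Hence $X\in F(C(Y))$, and so $C(X)=C(Y)$. The sets $F(C)$ therefore partition $Q_n$.

Call $C\in\mathcal C$ \emph{large} if $|F(C)|\ge n^{2.1}$ or $\dim C\ge0.9n$, and \emph{small} otherwise. There are at most $2^nn^{-2.1}+2^{0.6n}$ large faces. Let $R$ be the set of peaks $T$ such that $C(T^i)$ is small for every $i$. Let $A$ be the set of vertices of $R$ which are in fewer than $n^{0.1}$ claws contained in $R$.

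\begin{lemma}\label{lem:peaks}
We have $|R|\le3\cdot2^n(\log n)/n$, and $A$ is an approximate double packing.
\end{lemma}

\begin{proof}
For a small face $C$ of dimension $p\ge1$, let $R_C$ be the set of $T\in R$ with $C(T^i)=C$ for some $i$. Each such $T$ lies in $C$, and all $p$ of its neighbors in $C$ lie in $F(C)$. Hence $|R_C|\le|F(C)|$. Applying \eqref{eq:edges} to $R_C\cup F(C)$ gives $p|R_C|\le3|F(C)|\log n$. Summing over $C$ gives $n|R|\le3\cdot2^n\log n$.

It remains to check Definition~\ref{def:packing}(3). Peaks are not adjacent. If two peaks are at distance $3$, then their values of $\nu$ differ by $1$, since each has a neighbor at distance $2$ from the other. Fix $T\in A$ and let $k=\nu(T)$. It suffices to show that there are $O(n^{1.76})$ vertices $U=T^{ijl}\in A$ with $\nu(U)=k+1$.

For such a $U$, we have $\nu(T^{ij})=\nu(U^l)=k$, and similarly for the other two pairs. So $i,j,l$ lie in one parallel class $\Pi$ of $M_T$. Let $p=|\Pi|$, and let $C=\{T^J:J\subset\Pi\}$. This is a small face on which the minimum of $\nu$ is $k-1$. We also have $\nu(U^{ij})=\nu(T^l)=k-1$, and similarly for the other two pairs. So $i,j,l$ lie in three different parallel classes of $M_U$. One of these classes, say that of $l$, contains at most $p/3$ elements of $\Pi$. Then $Y=U^l=T^{ij}$ has at least $2p/3$ neighbors in $F(C)$, and at least $2p/3-2$ of them are at distance $3$ from $T$.

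For a given $\Pi$, there are at most $p^2$ such vertices $Y$. A vertex at distance $3$ from $T$ is adjacent to at most three of them, so if $p>n^{0.7}$, there are $O(n^{2.1}/p)$. In both cases there are $O(pn^{0.7})$. Each $Y$ has at most $n^{0.06}$ neighbors in $A$, and summing over $\Pi$ gives the bound.
\end{proof}

A \emph{witness} for $T\in R$ is a set $\{T^{ij},T^{il},T^{jl}\}$, with $i,j,l$ distinct, such that $T^{ij},T^{il}\in R$. The vertices $T^{ij}$ and $T^{il}$ are peaks adjacent to $T^i$, so they have the same value of $\nu$ as $T$. Thus $i,j,l$ are parallel in $M_T$, and $\nu(T^{jl})=\nu(T)$ as well.

\begin{lemma}\label{lem:witness}
There is $R_0\subset R$ with $|R_0|\le2n^{-0.01}|R|$ such that every $T\in R\setminus(A\cup R_0)$ has a witness whose intersection with $R$ is contained in $R_0$.
\end{lemma}

\begin{proof}
For $T\in R\setminus A$, consider the graph on $[n]$ whose edges are the pairs $\{i,j\}$ with $T^{ij}\in R$. It has at least $n^{0.1}$ two-edge paths, and each of them gives a witness. We claim that $T$ has at least $n^{0.04}$ disjoint witnesses. If some vertex has degree at least $2n^{0.04}+2$, pair up its edges. Otherwise each witness meets the witnesses of only $O(n^{0.04})$ paths, and we can choose greedily.

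Keep each vertex of $R$ independently with probability $n^{-0.01}$. The probability that $T$ has no witness whose intersection with $R$ is kept is at most $(1-n^{-0.03})^{n^{0.04}}\le\exp(-n^{0.01})$. Let $R_0$ consist of the kept vertices and these exceptional $T$. Its expected size is at most $2n^{-0.01}|R|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:encode}]
For $T\in R$, the parallel classes of $M_T$ have size less than $0.9n$. So at least $n^2/20$ vertices $Y$ at distance $2$ from $T$ have $\nu(Y)=\nu(T)-2$. Choose vertices of $Q_n$ independently with probability $60(\ln n)/n^2$, and add one such $Y$ for each $T$ for which none was chosen. This shows that there is $P\subset Q_n$, with $|P|\le2^nn^{-1.9}$, such that
\begin{equation}\label{eq:height}
\nu(T)=2+\min\{\nu(Y):Y\in P\text{ at distance $2$ from }T\}\quad\text{for all }T\in R.
\end{equation}

Along with $A$, we record the parity class of the feasible sets, the large faces and the minimum of $\nu$ on each of them, the set $P$ and the values of $\nu$ on it, and the set $R_0$. A large face costs $O(n)$ bits, so these data take $o(2^n/n)$ bits in total. They determine $\nu$ modulo $2$.

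We recover the sets $\nu^{-1}(k)$, for $k\ge2$, by downward induction on $k$. As the vertices with $\nu>k$ are known, it is enough to deduce that $\nu(T)\ge k$ for every $T$ with $\nu(T)=k$. If $T$ is not a peak, then it has a neighbor in $\nu^{-1}(k+1)$. If $T$ is a peak outside $R$, then it lies in a large face with minimum $k-1$, and we use parity. If $T\in A\cup R_0$, we use \eqref{eq:height}.

For the remaining vertices we use the following rule. Suppose that $X^i$, $X^j$, and $X^l$ are distinct vertices which have already been found to lie in $\nu^{-1}(k)$, and that one of them lies in $R_0$. Then $\nu(X)=k-1$ and $i,j,l\in L(X)$, so $\nu(X^{ijl})\ge k$ by Lemma~\ref{lem:local}(2) and parity. By Lemma~\ref{lem:witness}, this rule, with $X=T^{ijl}$, reaches every remaining $T$.

The feasible sets are then the vertices where $\nu$ is even and less than $2$.
\end{proof}

\subsection{Approximate double packings}

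We will pass to subfamilies whose members share a small random sample, and then bound the entropy of a random member by the sum of the entropies of its coordinates.

\begin{proof}[Proof of Proposition~\ref{prop:packings}]
Let $\mathcal A$ be the family of approximate double packings. Call a subfamily \emph{substantial} if its size is at least $2^{-o(2^n/n)}|\mathcal A|$. The \emph{marginal} of a vertex in a family is the fraction of members which contain it. Set $\gamma=n^{-0.01}$. A \emph{random sample} $A_0$ of $A$ keeps each element independently with probability $\gamma$. If we choose, for each member $A$ of a substantial family, a subset $A_0$ of size at most $4\gamma|A|$, then there is a substantial subfamily on which $A_0$ is constant.

First we deal with claws. Let $\varphi(T,A)$ be the number of neighbors of $T$ which have at least two neighbors in $A\setminus\{T\}$. Suppose that $\varphi(T,A)\ge n^{0.2}$, and choose such a pair in $A\setminus\{T\}$ for each of these neighbors. Each pair meets at most two others, so at least $n^{0.2}/3$ of the pairs are disjoint. By the Chernoff bound, a random sample has $\varphi(T,A_0)\ge n^{0.1}$ with probability at least $1-n^{-3}$. So we can choose $A_0$, of size at most $4\gamma|A|$, such that this inequality fails for at most $2^n/n^2$ of these $T$.

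Let $\mathcal A_1$ be a substantial family on which this choice is constant, and let $A,A'\in\mathcal A_1$. For $T\in A'$, we have $\varphi(T,A_0)\le\varphi(T,A')<n^{0.1}$. Hence
\begin{equation}\label{eq:claws}
\sum_{T\in A'}\varphi(T,A)\le n^{0.2}|A'|+2^n/n\le2^nn^{-0.7}.
\end{equation}

For each vertex $X$, call two of its neighbors with the largest marginals in $\mathcal A_1$ its \emph{favorites}, and let $r(X)$ be the sum of the marginals of its other neighbors. Call $X$ \emph{diffuse} if $r(X)\ge n^{-0.3}$. Fix $A\in\mathcal A_1$ and average \eqref{eq:claws} over $A'$. Each $X$ with at least two neighbors in $A$ contributes at least $r(X)$ to the left side. So at most $2^nn^{-0.4}$ diffuse vertices have at least two neighbors in $A$. By Markov's inequality, at least half of the sets $A\in\mathcal A_1$ satisfy
\begin{equation}\label{eq:favorites}
\sum_{X\text{ not diffuse}}|\{T\in A:T\text{ is a neighbor of $X$ but not a favorite}\}|\le2\cdot2^nn^{-0.3}.
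\end{equation}
Let $\mathcal A_2$ consist of these sets.

Next we deal with pairs. Define $\alpha(T,T')\in[0,1]$ to be half the number of diffuse common neighbors of $T$ and $T'$ if they are at distance $2$. Otherwise, let it be the number of walks of length $3$ from $T$ to $T'$, divided by $3n$. Extend $\alpha$ additively to sets in each argument. For $A\in\mathcal A_2$,
$$\alpha(A,A)\le2^nn^{-0.4}n^{0.12}+\tfrac13\,2^nn^{-0.2}\le2^nn^{-0.2}.$$
Apply Markov's inequality and the Chernoff bound to a random sample. We obtain a new subset $A_0\subset A$ such that $|A_0|\le4\gamma|A|$ and $\alpha(A,A_0)\le4\gamma\,\alpha(A,A)$, and such that
$$\alpha(T,A)\le2\gamma^{-1}\alpha(T,A_0)+n^{0.02}$$
for all but $2^nn^{-5}$ vertices $T$. Let $\mathcal A_3\subset\mathcal A_2$ be a substantial family on which this choice is constant. As $\alpha(T,A)\le n^3$ for all $T$, any $A,A'\in\mathcal A_3$ satisfy
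$$\alpha(A',A)\le8\,\alpha(A',A')+n^{0.02}|A'|+2^nn^{-2}=O(2^nn^{-0.2}).$$
Let $p_T$ be the marginal of $T$ in $\mathcal A_3$. Averaging over $A$ and $A'$ gives
\begin{equation}\label{eq:pairs}
\sum_{T,T'}\alpha(T,T')\,p_Tp_{T'}=O(2^nn^{-0.2}).
\end{equation}

Let $s(X)$ be the sum of $p_T$ over the neighbors $T$ of $X$, omitting the two largest terms. Then $s(X)^2\le\sum p_Tp_{T'}$, where the sum is over ordered pairs of distinct neighbors of $X$. Use \eqref{eq:pairs} and the Cauchy--Schwarz inequality for the diffuse vertices, and use \eqref{eq:favorites} for the others. This gives
\begin{equation}\label{eq:rest}
\sum_{X\in Q_n}s(X)=O(2^nn^{-0.1}).
\end{equation}
Let $S=\{T:p_T\ge n^{-0.05}\}$. Then
$$n\sum_{T\notin S}p_T\le\sum_{X\in Q_n}\big(2n^{-0.05}+s(X)\big)=O(2^nn^{-0.05}).$$
Let $H_2$ be the binary entropy function. By the subadditivity of entropy and the concavity of $H_2$,
$$\log|\mathcal A_3|\le\sum_TH_2(p_T)\le|S|+2^nH_2\big(O(n^{-1.05})\big)=|S|+o(2^n/n).$$

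It remains to bound $|S|$. Each edge with both endpoints in $N(S)$ is the middle edge of a walk of length $3$ with both ends in $S$. By \eqref{eq:pairs}, there are $O(n^{0.9}2^n)$ such walks. As $Q_n$ has $n2^{n-1}$ edges, it follows that $|N(S)|\le2^{n-1}+o(2^n)$. A vertex $X$ has at most $2+n^{0.05}s(X)$ neighbors in $S$, so \eqref{eq:rest} gives
$$n|S|\le2|N(S)|+O(2^nn^{-0.05})\le(1+o(1))2^n.$$
As $\mathcal A_3$ is substantial, the result follows.
\end{proof}

\end{document}
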